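\documentclass[11pt, a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=3.5cm]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pr}[2]{\langle #1, #2^{\vee} \rangle}
\DeclareMathOperator{\proj}{proj}
\numberwithin{equation}{section}

\title{On codistances of $2$-spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A twin building in the sense of Ronan and Tits consists of two buildings of the same type and a Weyl group valued function on the pairs formed by a chamber of each. The principal examples come from Kac-Moody groups. Few buildings occur as one half of a twin building, and one would like to recognise them without knowing the other half. Each chamber $c$ of the other half leaves a trace on the given one, namely the function $\delta_*(c,\cdot)$. M\"uhlherr and Van Maldeghem \cite{MV09} turned the local behaviour of this function into the notion of a \textit{codistance}, and they showed that $p$-adic Bruhat-Tits buildings of dimension at least two carry none.

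The basic question about codistances is whether they always come from a twinning. Devillers, M\"uhlherr and Van Maldeghem \cite{DMV12} proved that they do if the building is $3$-spherical and its residues of rank $2$ and $3$ satisfy two connectivity conditions. These conditions hold in locally finite buildings with large panels. The same authors point out that trees give counterexamples and that $2$-sphericity is the natural hypothesis. They leave open what happens for diagrams which are $2$-spherical but not $3$-spherical. Already for $\widetilde{A}_2$ neither a proof nor a counterexample seems to have been found. A positive answer was conceivable, because the uniqueness theorems for twin buildings in \cite{MR95} and \cite{BCM23} do not need $3$-sphericity.

We show that the answer is negative for every such diagram of Kac-Moody type.

\subsection*{The main result}

Let $(W,S)$ be a Coxeter system of finite rank and let $m_{st}$ denote the order of $st$. We say that $(W,S)$ is \textit{$n$-spherical} if any $n$ elements of $S$ generate a finite group.

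Let $\Delta=(\C,\delta)$ be a building of type $(W,S)$. A \textit{codistance} on $\Delta$ is a map $f:\C\to W$ with the following property: for each $s\in S$ and each $s$-panel $P$ there is $w\in W$ with $f(P)=\{w,ws\}$, and the longer of these two values is taken exactly once on $P$. We call $f$ \textit{twinnable} if $\Delta$ is one half of a twin building whose other half contains a chamber $c$ with $f=\delta_*(c,\cdot)$. We say that $\Delta$ is \textit{locally split over} a field $k$ if each of its spherical residues is the building of a split semisimple group over $k$. Its panels then have $|k|+1$ chambers.

\medskip
\noindent
\textbf{Main result:} Suppose that $m_{st}\in\{2,3,4,6\}$ for all $s\neq t$ and that $(W,S)$ is not $3$-spherical.
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item Let $k$ be a field of characteristic different from $2$ and $3$ which is not a prime field. Then there is a building of type $(W,S)$, locally split over $k$, with a codistance which is not twinnable.
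\item Suppose that the diagram has a subdiagram $\widetilde{A}_2$, $\widetilde{C}_2$ or $\widetilde{G}_2$, and let $k$ be any field. Then there is a building of type $(W,S)$, locally split over $k$, which has a codistance and is not a half of any twin building.
\end{enumerate}

Part (a), applied to the fields $\mathbb{F}_{p^2}$, combines with \cite{DMV12} to give an exact criterion.

\medskip
\noindent
\textbf{Corollary:} Let $(W,S)$ be irreducible of rank at least $3$, with $m_{st}\in\{2,3,4,6\}$ for all $s\neq t$. Then $(W,S)$ is $3$-spherical if and only if there is a number $n$ such that every codistance on a locally finite building of type $(W,S)$ with at least $n$ chambers in each panel is twinnable.

\medskip
\noindent
We add some comments on the scope of the result and on its proof.

\smallskip
\noindent
\textbf{$1$.} Part (b) covers all simply laced diagrams which are not $3$-spherical. In type $\widetilde{A}_2$ we also show that a codistance does not force the residues to be Moufang: every finite semifield plane occurs (Proposition \ref{semifield}). If all non-spherical subdiagrams of rank $3$ are hyperbolic, we do not decide whether the building in (a) has a twinning unrelated to the given codistance. Nor do we treat $3$-spherical buildings with small panels.

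\smallskip
\noindent
\textbf{$2$.} Our construction involves sets which also appear in the work of Bischof, Chosson and M\"uhlherr \cite{BCM23}, who use two retractions at once. Their $\pi$-retraction records the codistance from a chamber $c$, and their $\omega$-retractions record the Weyl distance from a chamber $z$. The two agree on the galleries which lead from $z$ to a certain set of chambers opposite $c$. We call this set the \textit{cell} of $z$. In \cite{BCM23} the cells serve to carry local isometries through a given twin building. Here we assemble a building from prescribed cells. A twinning would allow us to carry a panel consistently from cell to cell, and we alter the cells so that this is impossible. The extension theorem of \cite{BCM23} enters the proof of (b). As it needs no connectivity assumption, no field has to be excluded there.

\smallskip
\noindent
\textbf{$3$.} In a Kac-Moody building the cells are the cosets of the groups $U_w$, whose direct limit is the unipotent subgroup $U_+$ by a theorem of Tits \cite{Ti86}. We change the commutator relation for a single pair of roots. Modified commutator relations were used by Bischof \cite{Bi25} to obtain new twin buildings over $\mathbb{F}_2$. Cocycles supported far out in a sector, similar to ours, were used by Wortman \cite{Wo13} for the cohomology of arithmetic groups.

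\section{Preliminaries}

\begin{convention}
From now on $S$ is finite and $m_{st}\in\{2,3,4,6\}$ for all $s\neq t$.
\end{convention}

\subsection*{Buildings and twin buildings}

We follow the terminology of \cite{AB08} and \cite{Ro89}. For $w,w'\in W$ we write $w\leq w'$ if $\ell(w')=\ell(w)+\ell(w^{-1}w')$. For $I\subseteq S$ we put $W_I:=\langle I\rangle$. If $W_I$ is finite, then $r_I$ denotes its longest element and the sets $R=wW_I$ are called \textit{spherical cosets} of type $I$. Such a coset has a least element $R^-$ and a greatest element $R^+$ with respect to $\leq$.

Coverings of chamber systems are always $2$-coverings, and simple connectedness is understood accordingly. The next theorem is due to Tits \cite{Ti81}; see also \cite[(4.3) and (4.9)]{Ro89}.

\begin{theorem}\label{local}
Buildings are simply connected. Conversely, a simply connected chamber system over $S$ is a building of type $(W,S)$ if, whenever $W_I$ is finite, all its $I$-residues are buildings of type $(W_I,I)$.
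\end{theorem}

The union of the residues of rank at most $2$ containing a chamber $x$ is denoted by $E_2(x)$. We need the following part of the main result of \cite{BCM23}.

\begin{theorem}\label{extension}
Consider two thick twin buildings of the same $2$-spherical type of rank at least $3$, and pairs of opposite chambers $(x,d)$ in the first and $(x',d')$ in the second. Suppose that a bijection $E_2(x)\to E_2(x')$, together with $d\mapsto d'$, preserves all Weyl distances and codistances. Then it extends to an isometry from the half containing $x$ onto the half containing $x'$.
\end{theorem}

\subsection*{Kac-Moody groups}

Let $A$ be a generalised Cartan matrix with Weyl group $(W,S)$ and let $\g$ be its complex Kac-Moody algebra. Let $\Phi=\Phi^+\cup\Phi^-$ be the set of real roots and let $\alpha_s$, $s\in S$, be the simple roots. We put $N(w):=\{\beta\in\Phi^+\mid w^{-1}\beta\in\Phi^-\}$, so that $w\leq w'$ if and only if $N(w)\subseteq N(w')$.

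Let $k$ be a field and let $U_\beta=\{x_\beta(a)\mid a\in k\}$ be the root groups of the minimal Kac-Moody group of $A$ over $k$. Put $U_+:=\langle U_\beta\mid\beta\in\Phi^+\rangle$ and $U_w:=\langle U_\beta\mid \beta\in N(w)\rangle$. We use the following facts (see \cite{Ti87}, \cite[Chapter 8]{AB08} and \cite[Chapter 7]{Ma18}).

\begin{enumerate}[label=(KM\arabic*), leftmargin=*]
\item Each element of $U_w$ is uniquely a product of elements of the $U_\beta$, $\beta\in N(w)$, taken in a fixed order. The group $U_w$ is presented by the additivity of the $x_\beta$ and the relations
\begin{equation}\label{comm}
[x_\alpha(a),x_\beta(b)]=\prod_{i,j\geq 1,\ i\alpha+j\beta\in\Phi} x_{i\alpha+j\beta}\bigl(C^{\alpha\beta}_{ij}a^ib^j\bigr)\qquad(\alpha\neq\beta\in N(w)).
\end{equation}
Here $[g,h]=ghg^{-1}h^{-1}$. The integer $C^{\alpha\beta}_{ij}$ is zero unless $\g_{i\alpha+j\beta}$ lies in the Lie algebra generated by $\g_\alpha$ and $\g_\beta$. If it is not zero, we say that $i\alpha+j\beta$ \textit{occurs} in the relation.

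\item One half $\Delta^0$ of the associated twin building has the chamber set $\bigsqcup_{w\in W}U_+/U_w$. If $w\leq ws$, then the $s$-panel of $gU_w$ consists of $gU_{ws}$ and the cosets of $U_w$ contained in $gU_{ws}$.
\end{enumerate}

\begin{lemma}\label{pairs}
Let $\alpha\neq\beta$ be in $N(w)$.
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item Every root of $\g$ of the form $i\alpha+j\beta$ with $i,j\geq0$ lies in $N(w)$.
\item We have $\pr{\alpha}{\beta}\geq-3$. If the product of the reflections $s_\alpha$ and $s_\beta$ has infinite order, then $\pr{\alpha}{\beta}>0$.
\item If $\pr{\alpha}{\beta}\geq0$ and $\mu:=\alpha+\beta$ is a root, then $\pr{\alpha}{\mu}=\pr{\beta}{\mu}=1$, and no root other than $\mu$ occurs in \eqref{comm}.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $W$ preserves the set of positive imaginary roots.

The integers $\pr{\alpha}{\beta}$ and $\pr{\beta}{\alpha}$ have the same sign. If their product is at most $3$, then $s_\alpha s_\beta$ has finite order. If they were negative with product at least $4$, there would be infinitely many roots as in (i). This gives (ii).

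In (iii) the numbers $\pr{\mu}{\alpha}$ and $\pr{\mu}{\beta}$ are positive. Hence so are $\pr{\alpha}{\mu}$ and $\pr{\beta}{\mu}$, and their sum is $2$. If $\sigma:=\mu+\alpha$ were a root, the same argument would give $\pr{\mu}{\sigma}=\pr{\alpha}{\sigma}=1$. Then $\pr{\beta}{\sigma}=0$, although $\pr{\sigma}{\beta}>0$. So $\mu+\alpha$ is not a root, and by symmetry neither is $\mu+\beta$.
\end{proof}

\section{Retractions and cells}

\subsection*{A property of twinnable codistances}

Let $f$ be a codistance on a building $(\C,\delta)$ and put $f^{op}:=f^{-1}(1_W)$. For $z\in\C$ we define $\omega_z:\C\to W$ by $\omega_z(y):=f(z)\delta(z,y)$. If $f$ is twinnable, then $f$ and $\omega_z$ are a $\pi$-retraction and an $\omega$-retraction of \cite{BCM23}, with their target apartments identified with $W$. The \textit{cell} of $z$ is the set
\[ X(z):=\omega_z^{-1}(1_W)=\{x\in\C\mid\delta(x,z)=f(z)\}. \]

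\begin{lemma}\label{agree}
The maps $f$ and $\omega_z$ agree on every minimal gallery from $z$ to a chamber of $X(z)$. In particular, $X(z)\subseteq f^{op}$.
\end{lemma}
\begin{proof}
They agree at $z$. Suppose that both take the value $w$ at a chamber $y$ of the gallery, and that the next chamber $y'$ is $s$-adjacent to $y$. Then $\omega_z(y')=ws$ is shorter than $w$. Hence $y$ is the only chamber of its $s$-panel at which $f$ takes the value $w$, and $f(y')=ws$.
\end{proof}

\begin{lemma}\label{colouring}
Let $f$ be twinnable and let $s\in S$. Then there is a map $\kappa$ defined on $f^{op}$ which is injective on the intersection of $f^{op}$ with each $s$-panel, and constant on each cell $X(z)$ with $\ell(sf(z))>\ell(f(z))$.
\end{lemma}
\begin{proof}
Write $f=\delta_*(c,\cdot)$, let $P$ be the $s$-panel of $c$ and put $\kappa(x):=\proj_Px$. An $s$-panel meeting $f^{op}$ is opposite $P$, so it projects bijectively onto $P$.

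Let $z$ be as in the statement and let $x\in X(z)$. By Lemma \ref{agree} the chambers $x$ and $c$ are opposite. Their twin apartment contains $z$, because $\delta(x,z)=\delta_*(c,z)$ \cite[Proposition 5.179]{AB08}. Hence it contains $\proj_Px$ and $\proj_Pz$ \cite[Lemma 5.173]{AB08}. Neither projection is $c$, since left multiplication by $s$ lengthens both $f(x)$ and $f(z)$. The twin apartment has only two chambers in $P$, so $\kappa(x)=\proj_Pz$. This does not depend on $x$.
\end{proof}

\subsection*{Buildings with prescribed cells}

A \textit{cell system} is a family of groups $(H_w)_{w\in W}$ such that $H_1$ is trivial and $H_w$ is a subgroup of $H_{w'}$ whenever $w\leq w'$. For a spherical coset $R$ of type $I$ we put $H_R:=H_{R^+}$ and
\[ \C(R):=\bigsqcup_{w\in R}H_R/H_w. \]
This is a chamber system over $I$: we declare $gH_w$ and $g'H_{w'}$ to be $s$-adjacent if $w$ and $w'$ lie in the same coset $P$ of $\langle s\rangle$ and $gH_P=g'H_P$. The cell system is \textit{admissible} if each $\C(R)$ is a thick building of type $(W_I,I)$. By (KM2) the system $(U_w)$ is admissible, and its chamber systems $\C(R)$ are residues of $\Delta^0$.

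\begin{proposition}\label{assemble}
Let $(H_w)$ be an admissible cell system and let $\Gamma$ be its direct limit. Then each $H_w$ embeds in $\Gamma$. The set $\C:=\bigsqcup_{w\in W}\Gamma/H_w$, with adjacency defined as above, is a thick building of type $(W,S)$ whose spherical residues are the translates of the $\C(R)$. The map $f(gH_w):=w$ is a codistance with $f^{op}=\Gamma$. For $g\in\Gamma$ the set $\{gH_w\mid w\in W\}$ is an apartment, and the cell of the chamber $gH_w$ contains the subset $gH_w$ of $\Gamma$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the Davis complex of $(W,S)$, that is, the order complex of the poset of spherical cosets with Moussong's CAT(0) metric \cite[Chapter 12]{Da08}. Attaching the group $H_{R_0}$ to the simplex $R_0\subset\dots\subset R_n$ defines a simple complex of groups over $\Lambda$.

A vertex $R$ of type $I$ is the centre of a Coxeter polytope. Its link is the spherical join of the Coxeter complex of $W_I$ and the normal link $L$ of the polytope, and $L$ is CAT(1). The group of a simplex containing the vertex $R$ depends only on the part of the simplex inside the polytope. Hence the link in the local development at $R$ is the join of the spherical building $\C(R)$ with $L$, which is CAT(1). So the complex of groups is non-positively curved. By \cite[Theorem II.12.28]{BH99} the local groups embed in $\Gamma$, and the development $D$ with respect to $\Gamma$ is simply connected.

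The sets $g\C(R)$ are connected and closed under adjacency of the types in $I$, so they are the residues of spherical type of $\C$. Thus $D$ is the order complex of the poset of these residues. In particular $\C$ is connected. A connected covering of $\C$ is bijective on each residue of spherical type, because buildings are simply connected. It therefore induces a topological covering of $D$ and is trivial. By Theorem \ref{local}, $\C$ is a building.

The definition of adjacency shows that $f$ is a codistance. The map $w\mapsto gH_w$ is injective and preserves $s$-adjacency for each $s$, so it is an isometry onto an apartment. In particular $\delta(x,xH_w)=w$ for all $x\in\Gamma$, which gives the last assertion.
\end{proof}

\section{Sectors}

\begin{convention}
For the rest of the paper $K\subseteq S$ is a set of three elements with $W_K$ infinite. If $W_K$ is a Euclidean triangle group, we choose $A$ so that its submatrix $A_K$ is of untwisted affine type, and we denote the minimal positive imaginary root of $A_K$ by $\epsilon$.
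\end{convention}

Let $\Phi_K$ be the set of real roots with support in $K$. If $w=w_Kw'$ with $w_K\in W_K$ and $w'$ shortest in $W_Kw$, then $N(w)\cap\Phi_K=N(w_K)$.

The group $W_K$ acts as a reflection group on the Euclidean or hyperbolic plane $\X$, which is tiled by triangles $\tau_w$, $w\in W_K$. We fix an interior point $o$ of $\tau_1$. A root $\beta\in\Phi_K$ has a \textit{wall} $\partial\beta$, which bounds two open half-planes $\X^+_\beta$ and $\X^-_\beta$. They are labelled so that $wo\in\X^+_\beta$ if and only if $w^{-1}\beta$ is positive.

\subsection*{Two characters}

Choose $J=\{t,t'\}\subseteq K$ such that $m:=m_{tt'}$ is maximal; then $m\geq3$. Walls which cross do so at angles of at least $\pi/m$. Hence every angle of a triangle bounded by walls is at most $\pi-2\pi/m$, and equality forces $\X$ to be Euclidean.

A \textit{$J$-vertex} is the common vertex $v$ of the triangles belonging to a coset of $W_J$ in $W_K$. Let $w_v$ be the shortest element of this coset, and put
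\[ \gamma:=w_v\alpha_t,\qquad\gamma':=w_v\alpha_{t'},\qquad\Omega:=\{w\in W\mid\gamma,\gamma'\in N(w)\}. \]
The positive roots whose walls contain $v$ are the roots which are non-negative combinations of $\gamma$ and $\gamma'$. Let $Q$ and $Q'$ be the closures of $\X^+_\gamma\cap\X^+_{\gamma'}$ and $\X^-_\gamma\cap\X^-_{\gamma'}$. These are opposite sectors of angle $\pi/m$ with tip $v$. The first contains $\tau_1$, and the second is the union of the $\tau_w$ with $w\in\Omega\cap W_K$.

\begin{lemma}\label{sector}
Let $v$ be a $J$-vertex and let $w\in\Omega$.
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item We have $w_v\leq w$.
\item Neither $\gamma$ nor $\gamma'$ occurs in a relation \eqref{comm} of $U_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a positive combination of two positive roots has its support in $K$, then so do both roots. We may therefore assume that $w\in W_K$. We first note:
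\begin{center}
$(*)$\quad A wall which misses $v$ cannot meet both $Q$ and $Q'$.
\end{center}
Indeed, together with $\partial\gamma$ and $\partial\gamma'$ it would bound a triangle with the angle $\pi-\pi/m$ at $v$.

If $\mu\in N(w_v)$, then $\partial\mu$ separates $o$ from $v$ and so meets $Q$. By $(*)$ we have $Q'\subseteq\X^-_\mu$, which proves (i).

For (ii) suppose, by symmetry, that $\gamma=i\mu+j\nu$ occurs in the relation of $\mu,\nu\in N(w)$. Then $\X^+_\mu\cap\X^+_\nu\subseteq\X^+_\gamma$ and $\X^-_\mu\cap\X^-_\nu\subseteq\X^-_\gamma$.

Assume first that $\partial\mu$ and $\partial\nu$ cross at a point $v'$. The two inclusions give $v'\in\partial\gamma\subseteq Q\cup Q'$. We have $v'\neq v$, since otherwise $\mu$ and $\nu$ would be non-negative combinations of $\gamma$ and $\gamma'$. So $v$ lies on neither $\partial\mu$ nor $\partial\nu$, and by the inclusions we may assume that $v\in\X^-_\mu\cap\X^+_\nu$. Then $\partial\mu$ separates $v$ from $o$ and meets $Q$, while $\partial\nu$ separates $v$ from $wo$ and meets $Q'$. Both walls contain $v'$, so one of them violates $(*)$.

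Assume now that $\partial\mu$ and $\partial\nu$ are disjoint. Lemma \ref{pairs} gives $\pr{\mu}{\nu}>0$, $\gamma=\mu+\nu$ and $s_\gamma\mu=-\nu$. If $\X$ is Euclidean, then $\mu-\nu\in\mathbb{Z}\epsilon$. This is impossible, because the sum of two such roots is never a root in untwisted affine type. So $\X$ is hyperbolic. The walls $\partial\mu$ and $\partial\nu=s_\gam\partial\mu$ lie on opposite sides of $\partial\gamma$, say $\partial\mu\subseteq\X^+_\gamma$. Both separate $o$ from $wo$. Hence $\partial\mu$ separates $o$ from $v$ and meets $Q$, and likewise $\partial\nu$ meets $Q'$. Thus $\partial\mu$ meets both $Q$ and $s_\gamma Q'$. It therefore cuts off a triangle from the sector between them, whose angle is $\pi-2\pi/m$. In the hyperbolic plane this is a contradiction.
\end{proof}

By (KM1) and part (ii), for each $w\in\Omega$ there is a homomorphism $\chi:U_w\to k$ with $\chi(x_\gamma(a))=a$ which vanishes on the other root groups. We define $\chi'$ in the same way using $\gamma'$.

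\subsection*{A central root group}

Let $\Psi$ be the set of roots in $\Phi_K$ for which at least one of the three coefficients has absolute value at most $3$. This set is finite. Indeed, grade the Kac-Moody algebra of $A_K$ by one of the coefficients. The other two simple roots span a system of finite type, so the parts of degree $0$ and $\pm1$ are finite dimensional, and they generate the algebra. We fix $d_0$ such that the walls of all roots in $\Psi$ have distance at most $d_0$ from $o$.

\begin{lemma}\label{choice}
There are a simple root $\eta=\alpha_s$ with $s\in K$, a $J$-vertex $v$ and a positive root $\nu$ with $v\in\partial\nu$ such that the following hold:
\begin{enumerate}[label=(\roman*), leftmargin=*]
\item If $w\in\Omega\cap W_K$, then $\eta\in N(w)$, and $\eta+\beta$ is not a root for any $\beta\in N(w)$.
\item The distance between $\X^+_\eta$ and $\X^-_\nu$ is greater than $2d_0$.
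\item If $\X$ is Euclidean, then $\gamma-3\epsilon$ and $\gamma'-3\epsilon$ are positive.
\end{enumerate}
\end{lemma}
\begin{proof}
By a theorem of Caprace \cite{Ca07}, the nilpotency class of the Lie algebra $\mathfrak{n}_w:=\bigoplus_{\beta\in N(w)}\g_\beta$ is bounded independently of $w$. Choose $y\in W_K$ for which it is as large as possible, and choose $\zeta\in N(y)$ such that $\g_\zeta$ lies in the last non-zero term of the lower central series of $\mathfrak{n}_y$. If $y\leq w\in W_K$, then $\g_\zeta$ is central in $\mathfrak{n}_w$. Hence $\zeta+\beta$ is not a root for any $\beta\in N(w)$. There are $y_1\in W_K$ and $s\in K$ with $y_1\leq y_1s\leq y$ and $\zeta=y_1\alpha_s$.

Consider the rays from $o$ through the interior of $\tau_y$. Their points beyond $\tau_y$ lie in $\X^-_\beta$ for all $\beta\in N(y)$. The set of these points contains arbitrarily large balls with centres on a fixed ray. In the Euclidean case we take this ray to be parallel to no wall. Near the centres we find $J$-vertices $v$ with $y\leq w_v$ whose distance from $\partial\zeta$ tends to infinity.

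Among the walls through $v$, let $\partial\nu$ be one which makes the largest angle with the perpendicular from $v$ to $\partial\zeta$, and take $\nu$ positive. In the Euclidean case $v$ is a special vertex, so $\partial\nu$ is parallel to $\partial\zeta$. In the hyperbolic case the angle is at least $\pi/3$. In both cases the distance between $\partial\nu$ and $\partial\zeta$ tends to infinity. As $\partial\zeta$ separates $o$ from $v$, this is also the distance between $\X^+_\zeta$ and $\X^-_\nu$. In the Euclidean case the distances from $\tau_{y_1}$ to the walls through $v$ tend to infinity as well.

Fix $v$ sufficiently far out and apply $y_1^{-1}$ to $\zeta$, $v$ and $\nu$. Since $y_1\leq w_v$, the shortest element at the new vertex is $y_1^{-1}w_v$. So $\gamma$, $\gamma'$ and $\Omega\cap W_K$ are also replaced by their images under $y_1^{-1}$. This gives (ii) and (iii). If $w\in W_K$ belongs to the old set $\Omega$, then $y\leq w$ by Lemma \ref{sector}. Hence $N(y_1^{-1}w)=y_1^{-1}(N(w)\setminus N(y_1))$, and (i) follows.
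\end{proof}

\begin{proposition}\label{central}
Let $\eta$ and $v$ be as in Lemma \ref{choice}. Then $U_\eta$ is a central subgroup of $U_w$ for each $w\in\Omega$. If $R$ is a spherical coset with $R^+\in\Omega$, then $\eta\in N(R^-)$.
\end{proposition}
\begin{proof}
Let $w\in\Omega$. Then $w_K\in\Omega$, so $\eta,\nu\in N(w)$. We claim that each $\mu\in N(w)\setminus\Phi_K$ satisfies
\begin{equation}\label{far}
\pr{\eta}{\mu}=0\quad\text{or}\quad\pr{\eta}{\mu}\geq4.
\end{equation}
The $W_K$-orbit of $\mu^\vee$ consists of positive coroots. Choose $y\in W_K$ such that $y^{-1}\mu^\vee$ has minimal height. Then $\langle\alpha_r,y^{-1}\mu^\vee\rangle\leq0$ for all $r\in K$. If these three numbers vanish, then $\pr{\eta}{\mu}=0$. Otherwise let $\beta\in\Phi_K$ be a root whose wall has distance greater than $d_0$ from $yo$. Then $y^{-1}\beta\notin\Psi$, and therefore
\[ \pr{\beta}{\mu}\leq-4\ \text{ if }yo\in\X^+_\beta,\qquad\pr{\beta}{\mu}\geq4\ \text{ if }yo\in\X^-_\beta. \]
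Since $\pr{\nu}{\mu}\geq-3$ by Lemma \ref{pairs}, the point $yo$ has distance at most $d_0$ from $\X^-_\nu$. Its distance from $\X^+_\eta$ is then greater than $d_0$, and \eqref{far} follows.

Now let $\beta\in N(w)$ and suppose that $\mu:=\eta+\beta$ is a root. By Lemma \ref{choice}(i) we have $\beta\notin\Phi_K$, so \eqref{far} applies to $\beta$ and to $\mu$. From $\pr{\eta}{\beta}\geq0$ and Lemma \ref{pairs}(iii) we get $\pr{\eta}{\mu}=1$, a contradiction. Hence $U_\eta$ is central in $U_w$.

Finally suppose that $R^+\in\Omega$ and $\eta\notin N(R^-)$. As $\X^-_\nu\subseteq\X^-_\eta$, we also have $\nu\notin N(R^-)$. So $\eta$ and $\nu$ lie in $N(R^+)\setminus N(R^-)$, and the reflections $s_\eta$ and $s_\nu$ stabilise the finite set $R$. But their walls are disjoint, so they generate an infinite group.
\end{proof}

\section{Constructing the codistances}

\subsection*{Twisting a cell system}

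Let $v$ be a $J$-vertex, and let $\eta\neq\gamma,\gamma'$ be a positive root such that $U_\eta$ is a central subgroup of $U_w$ for all $w\in\Omega$. Let $\psi:k\times k\to k$ be biadditive. For $w\notin\Omega$ we put $H_w:=U_w$. For $w\in\Omega$ we let $H_w$ be the set $U_w$ with the product
\[ g*h:=gh\,x_\eta\bigl(\psi(\chi(g),\chi'(h))\bigr). \]
This is a group law, because $\psi$ is biadditive and $U_\eta$ is central and killed by $\chi$ and $\chi'$. If $w'\leq w$ with $w\in\Omega$ and $w'\notin\Omega$, then $\chi$ or $\chi'$ vanishes on $U_{w'}$, so the two products agree there. Hence $(H_w)$ is a cell system.

By Lemma \ref{sector}(ii) the relations \eqref{comm} remain valid in the groups $H_w$, with one exception: the right hand side of the relation for $[x_\gamma(a),x_{\gamma'}(b)]$ acquires the factor $x_\eta(\psi(a,b))$. For $\beta\in\Phi^+$ the set of all $w$ with $\beta\in N(w)$ is gallery connected. Hence $x_\beta(a)$ is a well-defined element of the direct limit $\Gamma$.

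\begin{lemma}\label{same}
Let $R$ be a spherical coset with $R^+\notin\Omega$ or $\eta\in N(R^-)$. Then $(H_w)$ and $(U_w)$ yield the same chamber system $\C(R)$.
\end{lemma}
\begin{proof}
If $R^+\notin\Omega$, none of the groups involved has changed. Otherwise they all contain $U_\eta$, and the two products agree modulo $U_\eta$.
\end{proof}

\subsection*{Proof of the main result}

In this subsection $\eta=\alpha_s$ and $v$ are as in Lemma \ref{choice}. Note that $v\notin\partial\eta$. By Proposition \ref{central} and Lemma \ref{same} the system $(H_w)$ is defined and admissible for every $\psi$. Proposition \ref{assemble} yields a building $\Delta^\psi$, locally split over $k$, with a codistance $f^\psi$. Parts (a) and (b) of the main result follow from the next two theorems.

\begin{theorem}
Suppose that $k$ is not a prime field and has characteristic different from $2$ and $3$. Choose an additive map $\lambda:k\to k$ with $\lambda\neq0$ and $\lambda(1)=0$, and put $\psi(a,b):=\lambda(a)b$. Then $f^\psi$ is not twinnable.
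\end{theorem}
\begin{proof}
In rank $2$ the non-zero structure constants are invertible in $k$. Hence, for $|I|=2$, the group $U_{r_I}$ is generated by its two simple root groups, and the $n$-th term of its lower central series is the product of the root groups of height at least $n$.

\smallskip
\noindent
\textit{Step 1: $\Gamma$ is generated by the groups $H_r$, $r\in S$.} An element $w$ with $\ell(w)\geq2$ lies in a coset $R$ of type $\{r,r'\}$ with $\ell(R^-)\leq\ell(w)-2$. The group $U_{R^+}$ is generated by $U_{R^-r}$ and $U_{R^-r'}$. As in the proof of Lemma \ref{same}, it follows that $H_R$ is generated by $H_{R^-r}$ and $H_{R^-r'}$. Since $H_w\leq H_R$, the claim follows by induction on $\ell(w)$.

\smallskip
\noindent
\textit{Step 2: If $f^\psi$ is twinnable, then $[\Gamma,\Gamma]\cap H_s=1$.} Let $M$ be the subgroup generated by the groups $H_{sr_I}$, where $I=\{s,r\}$ and $r\neq s$. The last assertion of Proposition \ref{central} shows that $r_I\notin\Omega$. So $H_{sr_I}$ is the product of the root groups of $U_{r_I}$ other than $H_s$. It is normalised by $H_s$ and contains $H_r$. By Step 1, $M$ is normal and $\Gamma=MH_s$. Since $H_s$ is abelian, $[\Gamma,\Gamma]\leq M$.

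Let $\kappa$ be the map on $\Gamma$ given by Lemma \ref{colouring}. By Proposition \ref{assemble} it is constant on each coset $gH_{sr_I}$, and hence it is constant on $M$. It is injective on $H_s$, which lies in an $s$-panel. Thus $M\cap H_s=1$.

\smallskip
\noindent
\textit{Step 3: $[\Gamma,\Gamma]\cap H_s\neq1$.} Put $w:=w_vr_J$ and $V:=\langle U_\gamma,U_{\gamma'}\rangle\leq U_w$. The group $V$ is a conjugate of $U_{r_J}$ and meets $U_\eta=H_s$ trivially. The set $\widetilde V:=VU_\eta$ is a subgroup of $H_w$ with $\widetilde V/U_\eta\cong V$. Let $E$ be the set $k^3$ with the product
\[ (a,b,z)(a',b',z'):=(a+a',\,b+b',\,z+z'+\psi(a,b')). \]
This group is nilpotent of class $2$, and $gx_\eta(z)\mapsto(\chi(g),\chi'(g),z)$, for $g\in V$, is a homomorphism $\widetilde V\to E$.

Choose $a$ with $\lambda(a)\neq0$ and form in $\widetilde V$ the element
\[ h:=[x_\gamma(a),x_{\gamma'}(1)]\,[x_\gamma(1),x_{\gamma'}(a)]^{-1}. \]
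Its image in $V$ lies in the third term of the lower central series. Let $h'$ be an element of the third term of the lower central series of $\widetilde V$ with the same image. Then $hh'^{-1}\in[\Gamma,\Gamma]\cap H_s$. This element is not trivial, because its image in $E$ is $(0,0,\lambda(a))$.
\end{proof}

\begin{theorem}
Suppose that $\X$ is Euclidean. Let $k$ be any field and let $\psi\neq0$. Then $\Delta^\psi$ is not a half of any twin building.
\end{theorem}
\begin{proof}
Suppose that it is. Let $Y$ and $Y^0$ be the $K$-residues of the chamber $1$ in $\Delta^\psi$ and $\Delta^0$. The roots in $\Phi_K$ have the form $\beta=\bar\beta+n\epsilon$, where $\bar\beta$ belongs to a finite irreducible root system $\bar\Phi$ of rank $2$. Let $\G$ be the corresponding adjoint Chevalley group, with root homomorphisms $e_\alpha$, and put $F:=k((T^{-1}))$. Then $Y^0$ is a half of the twin building of $A_K$, and it is the Bruhat-Tits building of $\G(F)$. With a suitable choice of signs, the element $x_\beta(a)$ of the Kac-Moody group acts on it as $e_{\bar\beta}(aT^n)$.

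\smallskip
\noindent
\textit{Step 1: $Y$ is isometric to $Y^0$.} Together with an opposite residue, $Y$ forms a thick twin building of type $(W_K,K)$. Let $d$ be a chamber of this twin building opposite $1$. By Lemma \ref{same}, the three residues $R_I$ of rank $2$ containing $1$ are the same in $Y$ and $Y^0$. This identification is an isometry of the sets $E_2(1)$, since the Weyl distance between chambers in different $R_I$ is obtained by projecting onto the common panel.

The chamber $d_I:=\proj_{R_I}d$ is opposite $1$ in $R_I$, and it determines $\delta_*(d,\cdot)$ on $R_I$. Any two of the $d_I$ have the same projection onto the common panel of their residues. We claim that the twin building of $A_K$ has a chamber opposite $1$ whose projections onto the $R_I$ are the $d_I$. Start with any chamber opposite $1$. By applying elements of the groups $U_{-\alpha_r}$, $r\in K$, we can give it the required projections onto the three panels of $1$. The groups $U_{-\beta}$ with $\beta$ positive, not simple and supported in $I$ act trivially on the other two residues. Their product is transitive on the chambers of $R_I$ opposite $1$ with given projections onto the two panels of $1$. So the three projections can be adjusted one after the other, which proves the claim. Theorem \ref{extension} now gives an isometry $Y\to Y^0$.

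\smallskip
We identify $Y$ with $Y^0$. By strong transitivity we can do this so that the apartment $\Sigma:=\{H_w\mid w\in W_K\}$ becomes the standard apartment, with $H_w$ corresponding to $U_w$. We also identify $\Sigma$ with $\X$. From now on $x_\beta(a)$, for $\beta\in\Phi_K\cap\Phi^+$, denotes the automorphism of $Y$ induced by the element of $\Gamma$. It fixes $\X^-_\beta$. Each panel of $\Sigma$ on $\partial\beta$ has one chamber in this half-plane, and $x_\beta(k)$ is simply transitive on its other chambers.

The building at infinity of $Y$ is the Moufang polygon of $\G(F)$. So there is a unique $\iota_\beta(a)\in F$ with $e_{\bar\beta}(\iota_\beta(a))\Sigma=x_\beta(a)\Sigma$, and the two automorphisms agree on $\Sigma$. If $\beta=\bar\beta+n\epsilon$, then the elements $\iota_\beta(a)$ with $a\neq0$ have degree $n$ in $T$, and every element of $k^\times$ is the leading coefficient of one of them.

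\smallskip
\noindent
\textit{Step 2: $x_\beta(a)=e_{\bar\beta}(\iota_\beta(a))$.} Put $g:=x_\beta(a)$ and $u:=e_{\bar\beta}(\iota_\beta(a))$. The automorphism $h:=u^{-1}g$ fixes $\Sigma$ pointwise. By Tits' description of the automorphisms of the building of a split group \cite[\S5]{Ti74}, it acts at infinity as the product of a diagonal automorphism and a field automorphism $\sigma$. That is,
\[ h\,e_\alpha(y)\,h^{-1}=e_\alpha(c_\alpha y^\sigma)\qquad(\alpha\in\bar\Phi,\ y\in F), \]
where $\alpha\mapsto c_\alpha$ is a character of the root lattice. Since $h$ fixes $\Sigma$, the automorphism $\sigma$ preserves the degree and is continuous.

Let $\alpha\in\bar\Phi\setminus\{\pm\bar\beta\}$. Let $\mu:=\alpha+n\epsilon$, with $n$ so large that $\mu$ is positive and different from $\gamma$ and $\gamma'$. Let $\rho$ be the end of $\partial\mu$ which lies in $\X^-_\beta$. It is a vertex at infinity, interior to the root at infinity determined by $\X^-_\beta$. Of the two chambers at infinity of $\Sigma$ containing $\rho$, let $C$ be the one which is not fixed by $e_\alpha(F)$.

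The vertex $\rho$ is also interior to the root at infinity of each $\X^-_{i\beta+j\mu}$ with $i,j\geq1$. Hence $C$ is fixed by $g$ and by the corresponding root groups of $\Gamma$. The relation \eqref{comm} holds for $\beta$ and $\mu$, so $g$ fixes the chamber $x_\mu(b)C=e_\alpha(\iota_\mu(b))C$ for each $b\in k$. The root elation $u$ fixes every chamber at infinity containing $\rho$. Thus $h$ fixes $C$ and $e_\alpha(\iota_\mu(b))C$, which means that
\[ c_\alpha\,\iota_\mu(b)^\sigma=\iota_\mu(b). \]
It follows that $\sigma$ fixes the uniformiser $\iota_\mu(1)/\iota_{\mu+\epsilon}(1)$. It also fixes the elements $\iota_\mu(b)/\iota_\mu(1)$, which represent all of the residue field. By continuity $\sigma$ is the identity. Then $c_\alpha=1$ for all $\alpha\neq\pm\bar\beta$, and these roots generate the root lattice. So $h$ is trivial at infinity, and hence trivial.

\smallskip
\noindent
\textit{Step 3: The contradiction.} As $v$ is special, $\bar\gamma$ and $\bar\gamma'$ form a base of $\bar\Phi$. By Lemma \ref{choice}(i) the root $\bar\eta$ is positive for this base, and neither $\bar\eta+\bar\gamma$ nor $\bar\eta+\bar\gamma'$ is a root. So $\bar\eta=p\bar\gamma+q\bar\gamma'$ is the highest root, with $1\leq p,q\leq3$. By Lemma \ref{choice}(iii) we can define
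\[ y_i:=\iota_{\gamma+i\epsilon}\quad\text{and}\quad y'_j:=\iota_{\gamma'+j\epsilon}\qquad(i,j\geq-3). \]
By Step 2, the commutator $[x_{\gamma+i\epsilon}(a),x_{\gamma'+j\epsilon}(b)]$ can be expanded both in $\Gamma$ and in $\G(F)$. The two expansions have the same factor in each root group of $\G(F)$.

The structure constant for $\bar\gamma+\bar\gamma'$ is $\pm1$. Comparing the factors for this root shows that, as long as $(i,j)\neq(0,0)$, the product $y_i(a)y'_j(b)$ depends only on $i+j$ and $ab$. In particular,
\[ y_{i+1}(a)\,y'_1(1)=y_i(a)\,y'_2(1)\quad\text{and}\quad y_1(1)\,y'_{j+1}(b)=y_2(1)\,y'_j(b). \]
With $\xi:=y'_2(1)/y'_1(1)$ we obtain $y_{i+1}=\xi y_i$ and $y'_{j+1}=\xi y'_j$ for all $i,j\geq-3$. Therefore
\[ y_q(a)^p\,y'_{-p}(b)^q=y_0(a)^p\,y'_0(b)^q. \]
So the commutators for $(i,j)=(q,-p)$ and $(i,j)=(0,0)$, expanded in $\G(F)$, have the same factor in $e_{\bar\eta}(F)$. Expanded in $\Gamma$, these factors are
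\[ x_{p\gamma+q\gamma'}\bigl(C^{\gamma\gamma'}_{pq}a^pb^q\bigr)\quad\text{and}\quad x_{p\gamma+q\gamma'}\bigl(C^{\gamma\gamma'}_{pq}a^pb^q\bigr)\,x_\eta(\psi(a,b)). \]
Hence $x_\eta(\psi(a,b))$ acts trivially on $Y$ for all $a,b\in k$. But it moves the chamber $1$ whenever $\psi(a,b)\neq0$.
\end{proof}

\subsection*{Residues which are not Moufang}

In type $\widetilde{A}_2$ the twist can be made visible in a single residue.

\begin{proposition}\label{semifield}
Every finite semifield plane is a residue of a locally finite building of type $\widetilde{A}_2$ which has a codistance.
\end{proposition}
\begin{proof}
We identify the additive group of the semifield with that of a finite field $k$ and denote its product by $\circ$. Let $S=K$ be of type $\widetilde{A}_2$, let $v$ be any $J$-vertex and put $\eta:=\gamma+\gamma'$. For $w\in\Omega$ we have $\tau_1\subseteq Q$ and $\tau_w\subseteq Q'$. So each root in $N(w)$ is congruent to $\gamma$, $\gamma'$ or $\eta$ modulo $\epsilon$, and $U_\eta$ is central in $U_w$. We choose the sign of $x_\eta$ so that $C^{\gamma\gamma'}_{11}=1$, and we twist by $\psi(a,b):=a\circ b-ab$.

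The wall $\partial\eta$ meets $Q'$ only in $v$. Hence Lemma \ref{same} applies to all spherical cosets other than $R:=w_vW_J$. The group $H_{w_v}$ is normal in $H_R$. The quotient is the product of the root groups of $\gamma$, $\eta$ and $\gamma'$, where the middle one is central and $[x_\gamma(a),x_{\gamma'}(b)]=x_\eta(a\circ b)$. This is the group generated by the translations and shears of the semifield plane, and $\C(R)$ is the chamber system of flags of that plane. So $(H_w)$ is admissible and Proposition \ref{assemble} applies.
\end{proof}

\end{document}
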